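\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\Alt}{\mathfrak{A}_5}
\newcommand{\fie}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
\newenvironment{pfthm}{\paragraph{Proof of theorem}}{\hfill$\square$\par\medskip}
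\newenvironment{pfcor}{\paragraph{Proof of corollary}}{\hfill$\square$\par\medskip}
\newenvironment{pfmainthm}{\paragraph{Proof of main theorem}}{\hfill$\square$\par\medskip}

\title{Obstructions to extending K3 surfaces,\\ and the baskets of prime Fano $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a new obstruction to extending a K3 surface to a Fano $3$-fold. Let $W$ be a Fano $3$-fold with class group $\ZZ K_W$, a K3 elephant and finite automorphism group. We prove that the indices of the points in its basket satisfy $\sum r+h^0(-K_W)\le24$, with two possible types of exception when $h^0(-K_W)=1$. The bound is attained, and it rules out more than $22{,}000$ of the $39{,}550$ series in the Graded Ring Database as Hilbert series of such $3$-folds. The proof uses bivector fields and Poisson structures.
\end{abstract}

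\section{Introduction}
Let $T$ be a K3 surface polarised by an ample Weil divisor $A$. An \emph{extension} of $T$ is a Fano $3$-fold $W$ containing $T$ as an anticanonical divisor, or \emph{elephant}, with $A=-K_W|_T$. Coughlan \cite{Co} extends certain K3 surfaces with ten nodes, and uses the resulting key varieties to construct Godeaux surfaces with torsion $\ZZ/2$. Those Godeaux surfaces have since been classified by Dias and Rito \cite{DR}. We take up the question that lies behind Coughlan's construction, and behind the graded ring approach to Fano $3$-folds \cite{ABR}: which K3 surfaces extend at all?

A \emph{Fano $3$-fold} is a complex projective $3$-fold $W$ with terminal singularities and with $A=-K_W$ ample. We call it \emph{prime} if $\Cl W=\ZZ A$. Its Hilbert series is equivalent to the genus $g=h^0(W,A)-2$ together with the basket of quotient points $\frac1r(1,-1,b)$; see \cite{YPG}. Unmarked sums run over the basket. Two general restrictions on these data are known. The first is
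\begin{equation}\label{eq!KM}
A^3<3A\cdot c_2(W)=3\Bigl(24-\sum\bigl(r-\tfrac1r\bigr)\Bigr),
\end{equation}
which holds whenever $\Cl W$ has rank $1$. It goes back to Kawamata \cite{Ka}, and is due in this form to Liu and Liu \cite{LL}. The corresponding weak inequality defines the $39{,}550$ candidate series of the Graded Ring Database \cite{BKR}. The second is $\sum(r-1)\le19$, which holds if $W$ has a K3 elephant, because a K3 surface has Picard number at most $20$.

We say that the pair $T\subset W$ is \emph{quasismooth} if $W$ has only quotient singularities and the elephant $T$ is smooth in the orbifold charts of $W$. Then $T$ is a K3 surface, and the basket is the set of singular points of $W$.

\begin{mainthm}\label{thm!main}
Let $T\subset W$ be a quasismooth pair, where $W$ is a prime Fano $3$-fold with finite automorphism group. Then
\begin{equation}\label{eq!main}
\sum r+h^0(W,-K_W)\le24,
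\end{equation}
except possibly when $h^0(W,-K_W)=1$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\sum r=24$, and $W$ is rigid with exactly five singular points and $b_3(W)=0$;
\item[(b)] $\sum r=24$ or $25$, and the normal sequence of $T\subset W$ splits.
\end{enumerate}
\end{mainthm}
The automorphism group is automatically finite if $h^0(-K_W)=1$ or if $W$ is irrational (Remark \ref{rmk!aut}). Equality holds in (\ref{eq!main}) for the general complete intersection
\[W_{24,30}\subset\PP(1,8,9,10,12,15)\]
of \cite{IF}, whose singular points have indices $2,3,4,5,9$.

By a theorem of Sano, quasismoothness can be relaxed. In Section \ref{sec!baskets} we deduce the following.
\begin{cor}\label{cor!main}
Let $W$ be a prime Fano $3$-fold with finite automorphism group, having an elephant with isolated singularities. Then $\sum r\le22-g$ if $g\ge0$, and $\sum r\le25$ if $g=-1$. At least $22{,}041$ of the $39{,}550$ series in the Graded Ring Database are not the Hilbert series of such a $3$-fold.
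\end{cor}

The proof uses no equations, so it is insensitive to the codimension of the graded ring. In Section \ref{sec!forms} we show that when $\sum r$ is large, Riemann--Roch produces sections of $\Om^1_T(A)$, and that all of them extend to $W$. On $W$ they are bivector fields, and the condition for a bivector field to be Poisson consists of only $h^0(-K_W)$ quadratic equations. So a large basket forces a Poisson structure, contrary to the following result of Section \ref{sec!poisson}.
\begin{thm}\label{thm!poisson}
A $3$-fold $W$ as in Main Theorem \ref{thm!main} has no nonzero Poisson structure.
\end{thm}
This leaves a borderline case, with as many bivector fields as equations. We treat it in Section \ref{sec!proof} using a rigid vector bundle on $T$.

The closest earlier result is due to Takagi \cite{Ta}. By birational methods, he proved that a singular prime Fano $3$-fold with a quasismooth elephant has $g\le8$, and classified those with $g=7,8$. Thus our theorem is new for $-1\le g\le6$, where most of the database lies. For smooth Fano $3$-folds, Jahnke and Radloff \cite{JR} studied twisted $1$-forms by way of a K3 section, and Loray, Pereira and Touzet \cite{LPT1} classified the Poisson structures in Picard number one. Our treatment of pencils in Section \ref{sec!poisson} adapts ideas of \cite{LPT1}, and the singular setting requires a theorem of Druel \cite{Dr}. We also use Beauville's argument \cite{Be} that an elephant moves in the full moduli space of polarised K3 surfaces, and Mukai's inequality \cite{Mu} for stable bundles.

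We do not know whether cases (a) and (b) occur. We have not been able to remove the hypothesis on automorphisms, and the method says nothing when $|{-}K_W|$ is empty.

\section{K3 surfaces in Fano $3$-folds}\label{sec!K3}
Here we collect the standard facts that we need. Until Section \ref{sec!baskets}, $T\subset W$ is a quasismooth pair with $W$ prime, and $x\in H^0(W,A)$ is the equation of $T$. We write $n$ for the number of singular points and $h=h^{2,1}(W)$.

Every singular point of $W$ lies on $T$. It has orbifold coordinates $x_1,x_2,x_3$ of weights $\frac1r(1,-1,b)$ in which $T=(x_3=0)$, where $0<b<r$ is prime to $r$. We regard $W$ and $T$ as smooth Deligne--Mumford stacks. Thus Weil divisors are line bundles, Chern numbers and integral cohomology are those of the stack, and a reduced point of index $r$ has degree $\frac1r$. Serre duality, Hodge theory and Kodaira--Akizuki--Nakano vanishing all hold in this setting.

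Writing $\Th$ for the tangent bundle, we have
\[\Th_W=\Om^2_W(A),\qquad\textstyle\bigwedge^2\Th_W=\Om^1_W(A),\qquad\Th_T\cong\Om^1_T.\]
Vanishing gives $H^i(\Oh_W(kA))=0$ for $i=1,2$ and all $k$, and $H^i(\Th_W)=0$ for $i\ge2$. The nonzero Hodge numbers of $W$ are among $h^{p,p}=1$ and $h^{2,1}=h^{1,2}=h$. Moreover $H^2(W,\ZZ)=\Pic W=\ZZ A$, and
\begin{equation}\label{eq!noforms}
H^0(\Om^1_W(kA))=H^0(\Om^1_T(kA))=0\quad\text{for }k\le0.
\end{equation}
Put $E=\Th_W|_T$. The \emph{normal sequence} is
\begin{equation}\label{eq!normal}
0\to\Th_T\to E\to\Oh_T(A)\to0.
\end{equation}
By (\ref{eq!noforms}), it splits if and only if $H^0(E(-A))\ne0$, while $H^0(E(-kA))=0$ for all $k\ge2$. In particular, splitting is a closed condition in families.

\begin{rmk}\label{rmk!aut}\rm
The group $\Aut W$ is linear algebraic, with Lie algebra $H^0(\Th_W)$. If it is infinite, then $W$ is birational to the product of $\PP^1$ with a rationally connected surface, and so is rational. If $h^0(A)=1$, then any vector field on $W$ is tangent to $T$. Since $H^0(\Th_T)=0$, it lies in $H^0(\Th_W(-T))=H^0(\Om^2_W)=0$.
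\end{rmk}

\subsection{Riemann--Roch}
The orbifold Euler numbers are
\begin{equation}\label{eq!euler}
c_2(T)=24-\sum\bigl(r-\tfrac1r\bigr),\qquad c_3(W)=4-2h-\sum\bigl(1-\tfrac1r\bigr),
\end{equation}
and $A\cdot c_2(W)=c_2(E)=c_2(T)$ by (\ref{eq!normal}). For $0\le j\le r$ put
\[\delta_r(j)=\frac{j(r-j)}{2r}.\]
The fibre of a vector bundle $F$ on $T$ at a point of index $r$ is a sum of characters $j\in\ZZ/r$, which we call its \emph{weights}. Orbifold Riemann--Roch \cite{Kw}, \cite{YPG} reads
\begin{equation}\label{eq!RR}
\chi(F)=2\rank F+\tfrac12c_1(F)^2-c_2(F)-\sum\ \sum_{\text{weights }j}\delta_r(j).
\end{equation}
The bundle $\Th_T$ has weights $\pm1$, and $\Oh_T(A)$ has weight $b$ up to a sign convention that plays no role. Since $\chi(\Oh_T(A))=g+1$, we obtain
\begin{equation}\label{eq!degree}
A^3=2g-2+\sum2\delta_r(b),\qquad\chi(\Th_T)=-20+\sum(r-1).
\end{equation}

\begin{lemma}\label{lem!moduli}
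If $\Aut W$ is finite, then $h^1(\Th_W)=18+n+h-g-\sum r$.
\end{lemma}
\begin{pf}
The sequence $0\to\Om^2_W\to\Th_W\to E\to0$ and (\ref{eq!normal}) give
\[\chi(\Th_W)=(1-h)+\Bigl(-20+\sum(r-1)\Bigr)+(g+1),\]
and $H^1$ is the only cohomology group of $\Th_W$ that can be nonzero.
\end{pf}

\subsection{The very general elephant}
\begin{lemma}\label{lem!general}
A very general small deformation of the pair $T\subset W$ has $\Pic T=\ZZ A$. For this deformation of $W$, the same holds for a very general member of $|A|$.
\end{lemma}
\begin{pf}
We follow \cite{Be}. The complement $U=W\setminus T$ is a smooth affine $3$-fold, so $H^2_c(U,\ZZ)=0$ and $H^3_c(U,\ZZ)=H_3(U,\ZZ)$ is torsion free. Hence $H^2(W,\ZZ)=\ZZ A$ injects into $H^2(T,\ZZ)$ with torsion free cokernel. As $\Pic T\subset H^2(T,\ZZ)$, it suffices to arrange that $\Pic T$ has rank $1$.

Since $H^1(\Oh_T(A))=H^2(\Th_W)=0$, we have $H^2(\Th_W(-\log T))=0$, so deformations of the pair are unobstructed. The sequence
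\[0\to\Om^2_W\to\Th_W(-\log T)\to\Th_T\to0\]
shows that their Kodaira--Spencer classes span a subspace of codimension at most $h^2(\Om^2_W)=1$ in $H^1(\Th_T)$. A class that stays of type $(1,1)$ under all deformations of the pair annihilates this subspace under the perfect pairing
\begin{equation}\label{eq!pairing}
H^1(\Th_T)\times H^1(\Om^1_T)\to H^2(\Oh_T).
\end{equation}
It is therefore proportional to $A$. Every other integral class has type $(1,1)$ only on a proper analytic subset of the base, which proves the first assertion. The second follows because the quasismooth members of $|A|$ form an irreducible family, in which one member has Picard rank $1$.
\end{pf}
These deformations are locally trivial, so they preserve the genus, the basket, $h$ and the condition $H^2(W,\ZZ)=\ZZ A$. By semicontinuity they also preserve the finiteness of $\Aut W$.

\section{Extending twisted $1$-forms}\label{sec!forms}
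The space of bivector fields on $W$ is
\[V=H^0\bigl(W,\textstyle\bigwedge^2\Th_W\bigr)=H^0(W,\Om^1_W(A)).\]
We show that it can be computed on the K3 surface.

\begin{prop}\label{prop!extend}
Pullback of forms is an isomorphism $V\to H^0(\Om^1_T(A))$, and
\[\dim V=2g-22+\sum r+h^1(\Th_T(-A)).\]
If the normal sequence does not split, then $\dim V\ge2g-21+\sum r$.
\end{prop}
\begin{pf}
In the residue sequence $0\to\Om^1_W\to\Om^1_W(\log T)\to\Oh_T\to0$, the coboundary $H^0(\Oh_T)\to H^1(\Om^1_W)$ sends $1$ to the class of $T$, so it is an isomorphism. As $H^0(\Om^1_W)=H^1(\Oh_T)=0$, both $H^0$ and $H^1$ of $\Om^1_W(\log T)$ vanish. The first assertion now follows from
\[0\to\Om^1_W(\log T)\to\Om^1_W(A)\to\Om^1_T(A)\to0.\]

The bundle $\Om^1_T(A)$ has $c_1=2A$, $c_2=c_2(T)+A^3$ and weights $b\pm1$. Since
\[\delta_r(b+1)+\delta_r(b-1)=2\delta_r(b)-\tfrac1r,\]
formulas (\ref{eq!euler})--(\ref{eq!degree}) give
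\[\chi(\Om^1_T(A))=4+A^3-c_2(T)-\sum\bigl(2\delta_r(b)-\tfrac1r\bigr)=2g-22+\sum r.\]
By Serre duality and (\ref{eq!noforms}), this bundle has $h^2=0$ and $h^1=h^1(\Th_T(-A))$. Finally, the extension class of (\ref{eq!normal}) lies in $H^1(\Th_T(-A))$.
\end{pf}

\begin{rmk}\rm
The computation of $\chi(\Om^1_T(A))$ takes place on $T$ alone. For the K3 surfaces of \cite{Co} we have $g=-1$ and $\sum r=20$, so $h^1(\Th_T(-A))\ge4$. This matches the four variables of weight $1$ in Coughlan's key variety.
\end{rmk}

\subsection{The Poisson equations}
In local trivialisations of $A$ with transition functions $u_{ij}$, an element $\si\in V$ is a collection of $1$-forms with $\si_i=u_{ij}\si_j$. Therefore
\begin{equation}\label{eq!dsigma}
d\si_i=u_{ij}\,d\si_j+du_{ij}\wedge\si_j.
\end{equation}
The $3$-forms $\si_i\wedge d\si_i$ glue to a section of $K_W+2A=A$, and we get a homogeneous quadratic map
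\[q\colon V\to H^0(W,A),\qquad q(\si)=\si\wedge d\si.\]
Up to a constant, $q(\si)$ is the Schouten square of the bivector field $\si$. Thus $\si$ is a Poisson structure exactly when $q(\si)=0$.

\begin{lemma}\label{lem!q}
Let $\si\in V$.
\begin{enumerate}
\item[(1)] The class $c_1(A)\wedge\si\in H^1(\Om^2_W(A))=H^1(\Th_W)$ is zero.
\item[(2)] If the normal sequence of $T$ splits, then $q(\si)\in\CC x$.
\end{enumerate}
\end{lemma}
\begin{pf}
By (\ref{eq!dsigma}), the cocycle $d\log u_{ij}\wedge\si$ is the coboundary of $(d\si_i)$. This proves (1).

For (2), let $\tau\in H^0(E(-A))$ be a splitting, with local representatives $\tau_i=u_{ij}^{-1}\tau_j$. The function $c=\si(\tau)$ on $T$ is constant. Write $\si_T$ for the pullback of $\si$ to $T$, and $\beta_i$ for the pullback of the contraction of $d\si_i$ with $\tau_i$. Then (\ref{eq!dsigma}) gives
\[\beta_i-\beta_j=\tau(\log u_{ij})\,\si_T-c\,d\log u_{ij}.\]
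Since $H^1(\Oh_T(-A))=0$, we can write $\tau(\log u_{ij})=f_i-f_j$ for local sections $f_i$ of $\Oh_T(-A)$. The forms $\beta_i-f_i\si_T$ then show that $c\cdot c_1(A)=0$ in $H^1(\Om^1_T)$. Hence $c=0$, and these forms glue to a global $1$-form on $T$, which must vanish. So $\beta_i=f_i\si_T$. The contraction of $\si_i\wedge d\si_i$ with $\tau_i$ therefore pulls back to $-\si_T\wedge\beta_i=0$. As $\tau$ is transverse to $T$, the $3$-form $q(\si)$ vanishes along $T$.
\end{pf}

\section{Poisson structures on prime Fano $3$-folds}\label{sec!poisson}
In this section we prove Theorem \ref{thm!poisson}. A finite cover of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension $1$. Because $\Cl W$ is torsion free, $W$ has no nontrivial cyclic quasi-\'etale cover. We need to exclude one more group.

\begin{lemma}\label{lem!A5}
There is no quasi-\'etale Galois cover $W'\to W$ with group the alternating group $\Alt$.
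\end{lemma}
\begin{pf}
Suppose there is one, and let $T'$ be the preimage of $T$. By purity, the cover is \'etale as a map of stacks. So $T'\subset W'$ is a quasismooth pair, and the stabiliser in $\Alt$ of each point of $W'$ is cyclic. The orbits thus have $12$, $20$, $30$ or $60$ points. The indices of $W'$ satisfy $\sum(r'-1)\le19$. Hence either $W'$ is smooth, or its singularities form a single orbit of $12$ points of index $2$.

The group acts symplectically on the minimal resolution of $T'$. By Nikulin \cite{Ni}, elements of order $2$, $3$, $5$ have $8$, $6$, $4$ fixed points respectively. It follows that $W$ has $15\cdot8/30=4$ points of index $2$ and $10\cdot6/20=3$ points of index $3$. In addition, it has $6\cdot4/12=2$ points of index $5$ if $W'$ is smooth, and a point of index $10$ otherwise. As $g\ge-1$, formulas (\ref{eq!euler}) and (\ref{eq!degree}) give respectively
\[A^3\ge\tfrac85,\quad A\cdot c_2(W)\le\tfrac25,\qquad\text{or}\qquad A^3\ge\tfrac9{10},\quad A\cdot c_2(W)\le\tfrac1{10}.\]
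Both contradict (\ref{eq!KM}).
\end{pf}

We use three results about foliations. A foliation $\sF$ has canonical class $K_\sF=-c_1(\sF)$. It has \emph{canonical singularities} if on every resolution $\pi$, the canonical class of the induced foliation is $\pi^*K_\sF$ plus an effective exceptional divisor.
\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1]{Dr} Let $\sF$ be a codimension $1$ foliation with canonical singularities and $K_\sF\sim_\QQ0$, on a projective variety with canonical singularities. Then the variety has a quasi-\'etale cover $Y\times Z$ with $K_Y\sim0$, on which one of the following holds: $Z$ is a curve and the foliation is given by the projection to $Z$; or the foliation is pulled back from a foliation on $Z$ with trivial tangent sheaf.
\item[(F2)] \cite{CP}, \cite{BDPP} A foliation on a projective manifold whose canonical class is not pseudo-effective contains a nonzero subfoliation with algebraic leaves.
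\item[(F3)] \cite[Section 2]{LPT2} Every foliation on a projective manifold is the pullback, by a dominant rational map, of a foliation with no nonzero subfoliation with algebraic leaves.
\end{enumerate}

\begin{pfthm}
Suppose that $\si\in V$ is nonzero and $q(\si)=0$. By (\ref{eq!noforms}), $\si$ does not vanish on a divisor. So $\sF=\ker\si\subset\Th_W$ is a foliation of rank $2$ with $K_\sF=0$. It is reflexive, and $\sF^\vee\cong\sF$. Since $W$ has no vector fields and $A$ is effective,
\begin{equation}\label{eq!nosections}
H^0(\sF^\vee(-kA))=H^0(\sF(-kA))=0\quad\text{for }k\ge0.
\end{equation}

\noindent\emph{Step (1) The singularities of $\sF$ are not canonical.}
Otherwise (F1) applies. A quasi-\'etale cover of $W$ is Fano, so $Y$ is a point, and $\sF$ becomes a trivial bundle on a quasi-\'etale cover. We may take this cover to be Galois. Its group acts on the sections of the trivial bundle through a finite subgroup $\Gamma\subset\mathrm{GL}_2(\CC)$. As $W$ has no cyclic quasi-\'etale covers, $\Gamma$ is perfect, so it is either trivial or binary icosahedral. The first case contradicts (\ref{eq!nosections}), and the second contradicts Lemma \ref{lem!A5}.\medskip

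\noindent\emph{Step (2) The leaves of $\sF$ are algebraic.}
By Step (1), on some resolution of $W$ the canonical class of the foliation is an exceptional divisor with a negative coefficient. A pseudo-effective exceptional divisor is effective, by a lemma of Lazarsfeld (see \cite{KL}). So (F2) gives a nonzero subfoliation of $\sF$ with algebraic leaves.

Suppose the leaves of $\sF$ are not algebraic. By (F3), $\sF$ is then pulled back by a dominant rational map $\pi\colon W\dasharrow S$ from a rank $1$ foliation $\sH$ on a smooth projective surface, whose general leaf is not algebraic. A divisorial valuation of $\CC(W)$ restricts to a trivial or divisorial valuation of $\CC(S)$. So after blowing up $S$, we may assume that $\pi$ contracts no divisor to a point.

By (F2), $K_\sH$ is pseudo-effective, so $\pi^*K_\sH\sim kA$ with $k\ge0$. Outside a subset of codimension $2$, the map $\pi$ is a morphism whose image avoids the singularities of $\sH$. There its differential gives a nonzero map $\sF\to\pi^*\sH=\Oh(-kA)$. This contradicts (\ref{eq!nosections}).\medskip

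\noindent\emph{Step (3) The pencil of leaves.}
Since $H^1(\Oh_W)=0$, the leaves are the fibres of a rational function $t$, with $\CC(t)$ algebraically closed in $\CC(W)$. They form a pencil in $|mA|$ for some $m>0$.

We claim that every member of the pencil has irreducible support. Suppose that $B\sim eA$ and $B'\sim e'A$ are distinct components of one member, and let $u$ be a rational function with divisor $e'B-eB'$. Vector fields in $\sF$ are tangent to $B$ and $B'$, so $du/u$ defines a regular section of $\sF^\vee$. It vanishes by (\ref{eq!nosections}). Thus $u$ is constant on the leaves, so $u\in\CC(t)$. This is impossible, since the zeros and poles of $u$ lie in the same member.

Let $m_1,\dots,m_s\ge2$ be the multiplicities of the nonreduced members. Each $m_i$ divides $m$. They are pairwise coprime: otherwise, as $\Cl W$ is torsion free, a generator of $\CC(t)$ would have a proper root in $\CC(W)$. The forms $\si$ and $dt$ are proportional, and $\si$ has no divisorial zeros, so the divisor of $dt$ has class $-A$. This says that
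\[1=m\Bigl(2-\sum_{i=1}^s\bigl(1-\tfrac1{m_i}\bigr)\Bigr).\]
If $s\le2$, the right hand side is a sum of two positive integers, which is absurd. If $s\ge3$, positivity and coprimality force the multiplicities to be $2,3,5$. Pull back the icosahedral cover $\PP^1\to\PP^1$ branched over the corresponding three values of $t$, and normalise. The result is irreducible because $\CC(t)$ is algebraically closed in $\CC(W)$, and it is quasi-\'etale over $W$ by Abhyankar's lemma. This contradicts Lemma \ref{lem!A5}.
\end{pfthm}

\begin{cor}\label{cor!bound}
If $\Aut W$ is finite, then $\dim V\le g+2$. If equality holds, then $q$ induces a finite surjective morphism $\PP(V)\to|A|$ of degree $2^{g+1}$.
\end{cor}
\begin{pf}
The components of $q$ are $g+2$ quadrics with no common zero in the projective space $\PP(V)$ of lines in $V$.
\end{pf}

\section{The borderline case}\label{sec!proof}
When the normal sequence does not split, Proposition \ref{prop!extend} and Corollary \ref{cor!bound} already give $g+\sum r\le23$. In case of equality, every elephant is defined by $q(\si)$ for some $\si\in V$. We now study this situation, and then prove the Main Theorem. Throughout, $\Aut W$ is finite.

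\begin{lemma}\label{lem!zeros}
Suppose that $\si\in V$ has finite zero scheme $Z\subset W$. Then $\deg Z=c_2(T)-c_3(W)$, and $H^0(\sI_Z(A))$ is spanned by $q(\si)$.
\end{lemma}
\begin{pf}
The degree of $Z$ is $c_3(\Om^1_W(A))=A\cdot c_2(W)-c_3(W)$. The Koszul complex of $\si$, twisted by $A$, is the exact sequence
\[0\to\Oh_W(-A)\to\Om^1_W\to\Th_W\to\sI_Z(A)\to0.\]
Hence $h^0(\sI_Z(A))\le h^0(\Th_W)+h^1(\Om^1_W)+h^2(\Oh_W(-A))=1$. The section $q(\si)=\si\wedge d\si$ lies in the ideal of $Z$, and is nonzero by Theorem \ref{thm!poisson}.
\end{pf}

\subsection{A rank $2$ bundle on the K3 surface}
In the next two propositions we assume that
\begin{equation}\label{eq!border}
g+\sum r=23,\quad\Pic T=\ZZ A,\quad\text{and (\ref{eq!normal}) does not split.}
\end{equation}

\begin{prop}\label{prop!bundle}
Assume (\ref{eq!border}), and let $\si\in V$ satisfy $q(\si)=x$. Then $\si$ has finite zero scheme, and
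\[D=\ker\bigl(\si\colon E\to\Oh_T(A)\bigr)\]
is a stable bundle of rank $2$ on $T$. It has trivial determinant, $c_2(D)=c_3(W)$, weights $\pm1$ at every singular point, and $H^1(D)=0$. Moreover $h=0$, $n=5$ and $H^1(\Th_W)=0$.
\end{prop}
\begin{pf}
\emph{Step (1) Chern classes.}
Since $x=\si\wedge d\si$, the zero scheme $Z$ of $\si$ on $W$ is a subscheme of $T$. The pullback of $\si$ to $T$ is nonzero by Proposition \ref{prop!extend}. It does not vanish on a curve, by (\ref{eq!noforms}) and the assumption on $\Pic T$. So $Z$ is finite, and we have an exact sequence
\begin{equation}\label{eq!D}
0\to D\to E\to\Oh_T(A)\to\Oh_Z(A)\to0.
\end{equation}
The sheaf $D$ is reflexive on a smooth surface stack, hence locally free. Its determinant is trivial, and Lemma \ref{lem!zeros} gives
\[c_2(D)=c_2(E)-\deg Z=c_3(W)=4-2h-n+\sum\tfrac1r.\]

\noindent\emph{Step (2) Weights.}
At a singular point outside $Z$, sequences (\ref{eq!D}) and (\ref{eq!normal}) show that $D$ has the same weights as $\Th_T$. Now let $P\in Z$ be a point of index $r$. For a $\mu_r$-equivariant module $M$ on a smooth chart at $P$, write $[M]$ for the virtual representation $\sum_i(-1)^i\Tor_i(M,\CC)$. If $M$ has finite length and $N$ is the cotangent space of the chart, then $\gamma\in\mu_r$ has trace
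\[\operatorname{tr}(\gamma\mid[M])=\operatorname{tr}(\gamma\mid M)\cdot\det(1-\gamma\mid N).\]
On the chart of $W$, the Koszul complex shows that $[\Oh_Z]$ is the alternating sum of the exterior powers of the fibre of $\Th_W(-A)$. This sum is zero, because that fibre contains the trivial character by (\ref{eq!normal}). Since $P$ is an isolated fixed point, it follows that $\operatorname{tr}(\gamma\mid\Oh_Z)=0$ for $\gamma\ne1$. The same formula on the chart of $T$ now gives $[\Oh_Z]=0$ there as well. By (\ref{eq!D}), $D$ again has the same weights as $\Th_T$.

We have $2\delta_r(1)=1-\frac1r$ and $2\delta_r(2)=2-\frac4r$, so (\ref{eq!RR}) gives
\begin{equation}\label{eq!chiD}
\begin{split}
\chi(D)&=4-c_2(D)-\sum\bigl(1-\tfrac1r\bigr)=2h,\\
\chi(D^\vee\otimes D)&=8-4c_2(D)-\sum\bigl(2-\tfrac4r\bigr)=2n+8h-8.
\end{split}
\end{equation}

\noindent\emph{Step (3) Stability.}
Lemma \ref{lem!moduli} and (\ref{eq!border}) give
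\begin{equation}\label{eq!nh}
h^1(\Th_W)=n+h-5\ge0.
\end{equation}
As the normal sequence does not split, $H^0(D(-kA))\subset H^0(E(-kA))=0$ for $k\ge1$. So a nonzero section of $D$ would have a finite zero scheme, of degree $c_2(D)$. It would vanish at every singular point, because the weights of $D$ are nontrivial. Then $c_2(D)\ge\sum\frac1r$, that is $n+2h\le4$, which contradicts (\ref{eq!nh}). Hence $H^0(D)=0$. Since $\Pic T=\ZZ A$, the bundle $D$ is stable.

By Serre duality $H^2(D)=0$, so $2h=-h^1(D)$ by (\ref{eq!chiD}). Thus $h=0$ and $H^1(D)=0$. A stable bundle is simple, so Serre duality gives Mukai's inequality $\chi(D^\vee\otimes D)\le2$. Therefore $n\le5$, and (\ref{eq!nh}) completes the proof.
\end{pf}

\subsection{Recovering the form from the bundle}
Since $\chi(D^\vee\otimes D)=2$, the bundle $D$ is determined by its numerical invariants. We use this to show that it determines $\si$.

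\begin{prop}\label{prop!unique}
Assume (\ref{eq!border}). Then any two solutions $\si_1,\si_2\in V$ of $q(\si)=x$ are proportional.
\end{prop}
\begin{pf}
Let $D_1,D_2$ be the corresponding bundles. They have the same Chern classes and weights, so $\chi(D_1^\vee\otimes D_2)=2$. By Serre duality there is a nonzero map in one direction or the other, and by stability it is an isomorphism. Thus we have a single bundle $D$ with two injections $\fie_1,\fie_2\colon D\to E$. Trivialise $\det D$, and put
\[\fie_t'=\fie_1+t\fie_2,\qquad\theta_t=\textstyle\bigwedge^2\fie_t'\in H^0\bigl(\bigwedge^2E\bigr)=H^0(\Om^1_W(A)|_T).\]
This is a quadratic polynomial in $t$. Its constant and leading coefficients are nonzero multiples of $\si_1|_T$ and $\si_2|_T$.\medskip

\noindent\emph{Step (1) The section $\theta_t$ extends to $W$.}
The dual of (\ref{eq!normal}) and Proposition \ref{prop!extend} give
\[H^0\bigl(\textstyle\bigwedge^2E\bigr)=V\oplus\CC\,dx,\]
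where $dx$ corresponds to a generator of $\bigwedge^2\Th_T$. Contraction with the restriction of $c_1(A)\in H^1(\Om^1_W)$ to $H^1(E^\vee)$ defines a linear map
\[\lambda\colon H^0\bigl(\textstyle\bigwedge^2E\bigr)\to H^1(E).\]
We claim that $\ker\lambda=V$. By Lemma \ref{lem!q}(1), $\lambda(V)=0$. On the other hand, $\lambda(dx)$ is the image of the class $\kappa\in H^1(\Th_T)$ that corresponds to $c_1(A)$ under $\Th_T\cong\Om^1_T$. Under (\ref{eq!pairing}), $\kappa$ pairs nontrivially with $c_1(A)$, because $A^3\ne0$. But the kernel of $H^1(\Th_T)\to H^1(E)$ consists of the classes of deformations of $T$ inside $W$. The line bundle $A$ extends along these, so they pair to zero with $c_1(A)$. Hence $\lambda(dx)\ne0$, proving the claim.

The map $E^\vee\to E$ defined by $\theta_t$ factors through $D$, and $H^1(D)=0$. So $\lambda(\theta_t)=0$, and $\theta_t$ is the restriction of a unique $\si_t'\in V$.\medskip

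\noindent\emph{Step (2) The zeros of $\si_t'$ lie on $T$.}
The zero scheme $Z_t\subset W$ of $\si_t'$ is finite for $t=0$, hence for general $t$. For such $t$, the kernel of $\si_t'\colon E\to\Oh_T(A)$ is $\fie_t'(D)$, since both sheaves are reflexive and they agree off a finite set. As in (\ref{eq!D}), it follows that
\[\deg(Z_t\cap T)=c_2(E)-c_2(D)=c_2(T)-c_3(W).\]
By Lemma \ref{lem!zeros} this is the degree of $Z_t$ itself, so $Z_t$ is a subscheme of $T$. The same lemma then gives $q(\si_t')\in\CC x$.

If $\si_1$ and $\si_2$ were not proportional, the $\si_t'$ would trace out a curve in $\PP(V)$ contracted by $q$. This is impossible, because $q$ is given by quadrics with no common zero.
\end{pf}

\begin{pfmainthm}
Suppose that (\ref{eq!main}) fails, that is, $g+\sum r\ge23$. By Lemma \ref{lem!general}, we may deform the pair so that $\Pic T=\ZZ A$ for very general $T\in|A|$. If (a) or (b) holds for the deformed pair, then it holds for the original one, by Lemma \ref{lem!moduli} and because splitting is a closed condition.

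First let $g\ge0$. Proposition \ref{prop!extend} gives $\dim V\ge g+1>0$. If the normal sequence split for two different quasismooth elephants, then Lemma \ref{lem!q}(2) would give $q(V)=0$, contrary to Theorem \ref{thm!poisson}. So it does not split for general $T$. Proposition \ref{prop!extend} and Corollary \ref{cor!bound} now give
\begin{equation}\label{eq!chain}
g+2\le2g-21+\sum r\le\dim V\le g+2.
\end{equation}
Thus (\ref{eq!border}) holds for very general $T$, and this $T$ has $2^{g+1}\ge2$ preimages in $\PP(V)$. This contradicts Proposition \ref{prop!unique}.

Now let $g=-1$. If the normal sequence splits, then $\sum r-24\le\dim V\le1$, which is case (b). Otherwise (\ref{eq!chain}) holds again. So $\sum r=24$, and $x=q(\si)$ for some $\si\in V$. Proposition \ref{prop!bundle} then gives case (a).
\end{pfmainthm}

\section{Baskets and Hilbert series}\label{sec!baskets}
It remains to allow arbitrary terminal singularities, and to compare the result with the database.

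\begin{pfcor}
Sano \cite[Theorem 1.3]{Sa} proves that a Fano $3$-fold together with an elephant with isolated singularities deforms to a quasismooth pair $T_t\subset W_t$. The genus and basket are unchanged. The group $\Aut W_t$ is finite, by semicontinuity of the dimension of stabilisers on the Hilbert scheme.

To see that $W_t$ is prime, let $\mathcal W$ be the stack whose charts are the index $1$ covers of the singularities of $W$. The deformation lifts to these charts. They are smooth or have isolated hypersurface singularities of dimension $3$, whose Milnor fibres are $2$-connected. Therefore
\[\Cl W_t=H^2(W_t,\ZZ)\cong H^2(\mathcal W,\ZZ)=\Pic\mathcal W\subset\Cl W=\ZZ A,\]
compatibly with the anticanonical classes. So the Main Theorem applies to $W_t$, and gives the stated inequalities.

There is one type of point of index $2$, and there are $\phi(r)/2$ types of index $r\ge3$, where $\phi$ is Euler's function. So the number of baskets with $\sum r=k$ is the coefficient of $t^k$ in
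\[(1-t^2)^{-1}\prod_{r\ge3}(1-t^r)^{-\phi(r)/2}.\]
For $k=0,\dots,22$ these coefficients are
\begin{gather*}
1,\ 0,\ 1,\ 1,\ 2,\ 3,\ 4,\ 7,\ 9,\ 14,\ 19,\ 29,\ 38,\ 57,\ 76,\\
107,\ 147,\ 203,\ 275,\ 376,\ 506,\ 683,\ 918.
\end{gather*}
Summing, there are $12{,}718$ pairs consisting of a genus $g\ge0$ and a basket with $\sum r\le22-g$. By \cite[Table 1]{BKR}, the database contains $34{,}759$ series with $g\ge0$. At least $22{,}041$ of them are therefore excluded.
\end{pfcor}

For the nonnegative genera not covered by Takagi's results \cite{Ta}, the comparison is as follows:
\[\renewcommand{\arraystretch}{1.2}\begin{array}{c|ccccccc}
g&0&1&2&3&4&5&6\\
\hline
\text{in the database}&6166&5244&4319&3555&2912&2386&1955\\
\text{left, at most}&3476&2558&1875&1369&993&718&515
\end{array}\]
Thus at most $11{,}504$ of these $26{,}537$ series survive. For example, take $g=0$ and five points $\frac1r(1,-1,1)$ with $r=2,3,5,6,7$. Then $\sum(r-1)=18$, $A^3=\frac{58}{35}$ and $A\cdot c_2=\frac{82}{35}$, so both classical restrictions are satisfied. But $\sum r=23$, so Corollary \ref{cor!main} excludes this series.

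\begin{rmk}\rm
If $W$ has no bivector fields and its normal sequence does not split, then Proposition \ref{prop!extend} gives the stronger bound $2g+\sum r\le21$. This cannot hold in general, because of the smooth prime Fano $3$-folds of genus $12$. It seems possible that $2g+\sum r\le24$ always holds, which would contain the classical bound $g\le12$ for smooth prime Fano $3$-folds. We have not proved this.
\end{rmk}

\end{document}
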